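\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Ch}{Ch}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\par\noindent{\LARGE\bf No-go theorems on generalized conditional\\[1mm]
symmetries of systems of differential equations\par}

\vspace{5mm}
\begin{quote}\small
We extend the no-go theorem of Kunzinger and Popovych from single $(1+1)$-dimensional evolution equations
to generalized conditional symmetries of finite type of arbitrary systems.
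We then show that this range is optimal and that, generically, a much stronger conclusion holds.
A nondegenerate system with a generic affine source has no nontrivial generalized conditional symmetries of infinite type.
With a generic quadratic source, it has no nontrivial generalized conditional symmetries in closed form, of any order.
More precisely, a closed-form constraint containing $k$ arbitrary functions of the independent variables
is satisfied by at most $k$ solutions of the system.
Neither this bound nor the degrees of the sources can be lowered.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A generalized conditional symmetry of a differential equation is essentially a differential constraint compatible with the equation.
The notion was introduced into symmetry analysis by Fokas and Liu~\cite{FL} and by Zhdanov~\cite{Zh}.
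The same objects were studied as invariant manifolds by Kaptsov~\cite{Ka} and as compatible constraints by Olver~\cite{Ol}.
Their determining equations are nonlinear, and in a number of cases solving them is known to be equivalent to solving the initial equation.
Statements of this kind are called no-go theorems.
For usual conditional symmetries of evolution equations and systems, see~\cite{ZL} and the references in~\cite{BKP}.

Kunzinger and Popovych~\cite[Theorem~3]{KP} obtained a no-go theorem for symmetries of any order~$\rho$
of a single $(1+1)$-dimensional evolution equation.
They transformed the determining equation to the initial one,
and they matched these symmetries with $\rho$-parametric families of solutions and with reducing ansatzes.
Later Boyko, Kunzinger and Popovych~\cite{BKP} proved no-go theorems for certain multidimensional and non-evolution equations,
but for first-order constraints only.
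Kruglikov~\cite{Kr} showed that finite-dimensional families of solutions of general systems are cut out by compatible constraints.
De Vecchi and Morando~\cite{DM} related finite-dimensional constraints of multidimensional evolution systems to ansatzes.

These results leave two questions open.
First, the solutions of a constraint may depend on arbitrary functions.
This is always so for a single symmetry of positive order of an evolution equation in two or more space variables.
Does the no-go theorem extend to such constraints of infinite type?
Second, the no-go theorem excludes only an exhaustive description of symmetries.
As noted in~\cite[Section~7]{KP}, particular symmetries are often found by prescribing their form up to some unknown coefficients.
Can one always succeed in this way, given a high enough order and a rich enough form?

The purpose of this paper is to prove the no-go theorem for all constraints of finite type of all systems,
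and to answer both questions in the negative.
The negative answers hold for a wide class of systems with generic sources. A typical member is
\begin{equation}\label{EqModel}
u_t=u_{x_1x_1}+\dots+u_{x_nx_n}+c_0+c_1u+c_2u^2,
\end{equation}
where $c_0$, $c_1$ and $c_2$ are differentially independent analytic functions of $(t,x_1,\dots,x_n)$.
This equation has a symmetry for every finite-parameter family of its solutions, and it has no symmetries of infinite type.
Apart from the constraints describing a single solution, none of its symmetries is polynomial, algebraic or elementary in~$u$ and its derivatives,
even with arbitrary smooth functions of the independent variables as coefficients.
The last assertion strengthens the theorem of~\cite{KP} already for $n=1$.

The extension to finite type needs only the Frobenius theorem and the transformation from~\cite{KP}.
Our main results are the two nonexistence theorems, whose proofs use differential algebra.
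We linearize by means of K\"ahler differentials, following Johnson~\cite{Jo}, and treat transcendental functions in the spirit of Ax~\cite{Ax}.
The idea of varying differentially transcendental coefficients together with several solutions is taken from DeVilbiss and Freitag~\cite{DF}.
They proved that generic polynomial \emph{ordinary} differential equations of sufficiently high degree have no algebraic invariant families of solutions.
They also conjectured this, along with the independence of solutions, for every degree greater than one; see also~\cite{FJM}.
The closest results for partial differential equations that we know of concern first-order equations.
Kowalski~\cite{Ko} proved the algebraic independence of distinct generic solutions of $u_t=uu_x$.
He also announced joint results with Freitag and Le\'on S\'anchez, which exclude algebraic invariant families
for $u_t=u^3+c(t,x)$ with generic~$c$ and for related equations.
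For linear equations in two variables, constraints of infinite type were studied in~\cite{GS}.

Throughout, $x=(x_0,\dots,x_n)$ are the independent variables, with $t=x_0$ and $n\geqslant1$,
and $u=(u^1,\dots,u^m)$ are the dependent variables.
The indices $a$ and~$b$ run from 1 to~$m$, and $e_a$ is the $a$th unit column.
We write $\p_i=\p/\p x_i$ and $u^a_\alpha=\p^\alpha u^a$, and $D_i$ is the total derivative with respect to~$x_i$.
For a differential function~$\Psi$, we denote by $\Psi[y]$ its value at $u=y(x)$ and by $\Psi_*[y]$ its Fr\'echet derivative there.
The setting is local.

Section~\ref{SecCriterion} gives the invariance criterion for systems,
and Section~\ref{SecFinite} contains the no-go theorem for finite type (Theorem~\ref{ThFinite}).
Systems with generic sources are introduced in Section~\ref{SecGeneric}, and their linearizations are studied in Section~\ref{SecLinear}.
Symmetries of infinite type are excluded in Section~\ref{SecInfinite} (Theorem~\ref{ThInfinite}),
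and symmetries in closed form in Section~\ref{SecClosed} (Theorem~\ref{ThClosed}).

\section{The criterion of conditional invariance for systems}\label{SecCriterion}

Let $\cE$: $E[u]=0$ be any smooth system of differential equations.
A set~$\Delta$ of derivatives~$u^a_\alpha$ is a \emph{staircase} if $D_ip\in\Delta$ implies $p\in\Delta$.
Its \emph{border}~$\Delta'$ consists of the derivatives outside~$\Delta$ that have the form $u^a$ or $D_ip$ with $p\in\Delta$.
We write $u_\Delta$ for the tuple of elements of~$\Delta$.
A \emph{canonical constraint} with the staircase~$\Delta$ is a system
\begin{equation}\label{EqConstraint}
q=\eta^q(x,u_\Delta),\quad q\in\Delta',
\end{equation}
where the $\eta^q$ are germs, at a common point, of smooth functions each having finitely many arguments.
We set $\eta^p=p$ for $p\in\Delta$ and
\[
\hat D_i=\p_i+\sum_{p\in\Delta}\eta^{D_ip}\p_p.
\]
Let $\hat E$ be the result of replacing every $u^a_\alpha$ in~$E$ by $\hat D^\alpha\eta^{u^a}$.

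\begin{definition}\label{DefGCS}
The constraint~\eqref{EqConstraint} is a \emph{generalized conditional symmetry} of~$\cE$, with the characteristics $q-\eta^q$,
if it satisfies the \emph{determining equations}
\begin{equation}\label{EqDet}
[\hat D_i,\hat D_j]=0,\quad i,j=0,\dots,n,\qquad \hat E=0.
\end{equation}
It is of \emph{finite} or \emph{infinite type} according to whether $\Delta$ is finite or infinite.
\end{definition}

If the $\hat D_i$ commute, induction on $|\alpha|$ gives
\begin{equation}\label{EqInduction}
\hat D^\alpha\eta^{u^a}=\eta^q\quad\mbox{for}\quad q=u^a_\alpha\in\Delta\cup\Delta'.
\end{equation}
Every passive orthonomic system that implies~$\cE$ yields a solution of~\eqref{EqDet}, with $\Delta$ its set of parametric derivatives.
Indeed, the $\hat D_i$ are then the total derivatives restricted to the infinite prolongation of that system.

Consider, in particular, a single $(1+1)$-dimensional equation $u_t=H$.
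Let $u_j=\p_1^ju$, $\Delta=\{u_0,\dots,u_{\rho-1}\}$ and $\check\eta=\eta^{u_\rho}$.
Then~\eqref{EqDet} consists of the explicit formulas $\eta^{D_0u_j}=\hat D_1^j\hat H$, $j<\rho$,
and the equation $\hat D_0\check\eta=\hat D_1^\rho\hat H$.
The latter is the determining equation of~\cite{KP} for the operator $(u_\rho-\check\eta)\p_u$.

\section{No-go theorem for symmetries of finite type}\label{SecFinite}

Let $u=F(x,\varkappa)$, $\varkappa\in\R^\rho$, be a smooth family of functions. For $q=u^a_\alpha$ put $F_q=\p^\alpha F^a$.
The family is \emph{$\Delta$-regular} if $|\Delta|=\rho$ and $\det(\p F_\Delta/\p\varkappa)\ne0$.
Its parameters are \emph{essential} if there is no open set on which $F=\tilde F(x,\zeta(\varkappa))$ with fewer than~$\rho$ functions~$\zeta$.

\begin{lemma}\label{LemEssential}
The parameters of~$F$ are essential if and only if, near each point of a dense set, $F$ is $\Delta$-regular for some staircase~$\Delta$.
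If $F$ solves an evolution system, $\Delta$ can be chosen free of derivatives involving~$t$.
\end{lemma}

\begin{proof}
A family is nowhere regular on an open set where it factors through fewer parameters.
Conversely, let the parameters be essential.
Fix a ranking~$\prec$ in which every derivative has finitely many predecessors.
Any open set contains a smaller one on which, for each~$q$, the covectors $\dd_\varkappa F_p$, $p\preccurlyeq q$, have constant rank.
To find it, first maximize the rank of all the covectors. After that only finitely many~$q$ need be considered.
Let $\Delta$ consist of those~$q$ at which the rank increases.

If $q\notin\Delta$, then $\dd_\varkappa F_q$ is a combination, with smooth coefficients, of the $\dd_\varkappa F_p$ with $p\prec q$.
Differentiating this relation in~$x_i$ gives $D_iq\notin\Delta$, so $\Delta$ is a staircase.
By the rank theorem, locally $F_q=\eta^q(x,F_\Delta)$ for $q\in\Delta'$.
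Thus $\p_iF_p=\eta^{D_ip}(x,F_\Delta)$ for $p\in\Delta$.
Integration along rays from a point~$x^0$ expresses $F$ as a smooth function of $x$ and $F_\Delta(x^0,\varkappa)$. Hence $|\Delta|=\rho$.

For an evolution system of order at most $r\geqslant1$, rank first by $r\alpha_0+\alpha_1+\dots+\alpha_n$
and then lexicographically by $(\alpha_0,\dots,\alpha_n,a)$.
The system expresses $u^a_t$ via lower derivatives, and so $u^a_t\notin\Delta$.
\end{proof}

\begin{theorem}\label{ThFinite}
Let $\cE$ be an arbitrary system and $\Delta$ a staircase with $\rho<\infty$ elements.
Consider the differential substitution
\begin{equation}\label{EqSubst}
(\eta^{D_ip})_{p\in\Delta}=-\Bigl(\frac{\p I}{\p u_\Delta}\Bigr)^{-1}\p_iI,\quad i=0,\dots,n,
\end{equation}
where $I=I(x,u_\Delta)\in\R^\rho$, followed by the hodograph transformation
to the independent variables $(x,\varkappa=I)$ and the dependent variables $F^a=\eta^{u^a}$.
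This composition reduces the determining equations~\eqref{EqDet} to the system~$\cE$ for~$F$, with $\varkappa$ as parameters.
It induces a bijection between generalized conditional symmetries with the staircase~$\Delta$
and $\Delta$-regular families of solutions of~$\cE$ taken up to reparameterization.
\end{theorem}

\begin{proof}
The substitution~\eqref{EqSubst} means that $\hat D_iI=0$ for all~$i$.
The commutators of the $\hat D_i$ have no $x$-components.
By the Frobenius theorem, a tuple of integrals~$I$ with $\det(\p I/\p u_\Delta)\ne0$ therefore exists if and only if the $\hat D_i$ commute.
It is unique up to $I\mapsto\zeta(I)$.
In the coordinates $(x,\varkappa)$ we have $\hat D_i=\p_i$, and hence $\hat E=E[F]$.
By~\eqref{EqInduction}, $F_q=\eta^q$ for $q\in\Delta\cup\Delta'$.
In particular, $F_\Delta(x,\cdot)$ is the inverse of $I(x,\cdot)$, so $F$ is $\Delta$-regular.

Conversely, given a $\Delta$-regular family of solutions, let $I(x,\cdot)$ be the inverse of $F_\Delta(x,\cdot)$ and put $\eta^q=F_q(x,I)$.
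The commuting fields~$\p_i$ of the coordinates $(x,\varkappa)$ become $\hat D_i$ in the coordinates $(x,u_\Delta)$, and $\hat E=E[F]=0$.
The two constructions are mutually inverse.
\end{proof}

Now let $\cE$ be an evolution system $u_t=H[u]$, and let the finite staircase~$\Delta$ contain no derivatives involving~$t$.
An ansatz $u=F(x,\varphi(t))$ with a $\Delta$-regular~$F$ \emph{reduces}~$\cE$ if $F_t+F_\varphi G=H[F]$ for some $G=G(t,\varphi)$.
In this case it turns $\cE$ into the system $\varphi_t=G$.
Ansatzes related by an invertible change $\varphi\mapsto\zeta(t,\varphi)$ are \emph{equivalent}.

\begin{corollary}
Generalized conditional symmetries of an evolution system with such a staircase
are in bijection with equivalence classes of $\Delta$-regular ansatzes reducing the system.
\end{corollary}

\begin{proof}
The flow of $\varphi_t=G$ is an equivalence that makes $G=0$, that is, it turns $F$ into a family of solutions.
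An equivalence between two ansatzes with $G=0$ satisfies $F_\varphi\zeta_t=0$.
By regularity $\zeta_t=0$, so it is a reparameterization. It remains to apply Theorem~\ref{ThFinite}.
\end{proof}

\section{Systems with generic sources}\label{SecGeneric}

An analytic function~$\Phi$ on a connected open set is \emph{differentially algebraic}
if $\Phi$ and all its partial derivatives generate a field of finite transcendence degree over~$\R$.
This class contains the algebraic and elementary functions and the analytic solutions of algebraic ordinary differential equations.
It is closed under arithmetic operations, differentiation, composition and passing to implicit functions.

\begin{definition}
Let $g$ be a finite tuple of smooth functions of~$x$.
A differential function is \emph{of closed form over}~$g$
if it is a differentially algebraic function of $x$, $g(x)$ and finitely many derivatives of~$u$.
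\end{definition}

Fix positive integers $w_0,\dots,w_n$ and~$s$. Put $[\alpha]=\sum_iw_i\alpha_i$ and $r=sw_0$.
Let $\Pi$ be the staircase of all $u^a_\alpha$ with $\alpha_0<s$.
From now on $\cE$ has the form
\begin{equation}\label{EqSystem}
\p_t^su=H[u]+f(x,u),\qquad f=\sum_{|\mu|\leqslant d}c_\mu(x)\,u^\mu.
\end{equation}
Here $H$ depends only on~$x$ and the $u^a_\alpha\in\Pi$ with $[\alpha]\leqslant r$,
the $u^\mu$ are the monomials in $u^1,\dots,u^m$, and the $c_\mu$ are columns.
This form covers evolution systems and systems of Cauchy--Kovalevskaya type.
The \emph{characteristic polynomial} of~$\cE$ is
\[
\chi(\xi)=\det\Bigl(\xi_0^s\,\mathrm{Id}-\sum_{[\alpha]=r}H_{u_\alpha}\xi^\alpha\Bigr),\qquad\xi=(\xi_0,\dots,\xi_n).
\]
We make three standing assumptions.
\begin{itemize}\itemsep=0ex
\item[(A1)] $H$ is defined on a connected domain and is of closed form over a tuple~$h$ of analytic functions of~$x$.
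\item[(A2)] The system is \emph{nondegenerate}: at some point of this domain, the polynomials $\chi_{\xi_0},\dots,\chi_{\xi_n}$ are linearly independent.
\item[(A3)] The source is \emph{generic}: the components~$c^a_\mu$ are analytic, and they and all their derivatives are algebraically independent
over the differential field $\R\langle x,h\rangle$ generated by $x$ and~$h$.
\end{itemize}
For a single evolution equation of order at least two, (A2) says that the principal symbol of~$H$ is not a polynomial in fewer than $n$ linear forms.
This is automatic for $n=1$.
The multidimensional heat, wave and Schr\"odinger equations are nondegenerate, whatever terms of lower weight are added.

For (A3) it suffices that the numbers $\p^\alpha c^a_\mu(0)$ be algebraically independent
over the countable field generated by the Taylor coefficients of~$h$ at~$0$.
Indeed, adjoining constants does not affect differential independence, so it is enough to exclude relations over $\mathbb Q\langle x,h\rangle$.
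After clearing denominators, the lowest-order Taylor terms of the coefficients of such a relation would give a relation among these numbers.
Thus (A3) holds almost surely if the numbers are drawn independently and uniformly from $[-1,1]$.
If $h$ is absent, the numbers $e^{-\sqrt p}$ with distinct primes~$p$ give an explicit choice, by the Lindemann--Weierstrass theorem.

Fix any point~$x^0$, and let $K$ be an algebraic closure of the fraction field of $\R[[x-x^0]]$.
Smooth functions of~$x$ are replaced by their Taylor series.
A \emph{formal solution} is a column $y\in\R[[x-x^0]]^m$ whose jet at~$x^0$ lies in the domain of~$H$ and which satisfies~\eqref{EqSystem}.
The ring $\cD=K[\p_0,\dots,\p_n]$ of linear differential operators is a left and right Noetherian domain.
It therefore has a skew field of fractions~$\cK$, which is flat over~$\cD$.
Finitely many elements of~$\cK$ have a common left denominator and a common right denominator.

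\begin{definition}
A \emph{variation} is an additive map $\delta\colon K\to\cK$ that vanishes on $\R\langle x,h\rangle$ and satisfies
$\delta(zz')=z\,\delta z'+z'\,\delta z$ and $\delta(z_{x_i})=\p_i\circ\delta z$.
\end{definition}

Variations are the same as $\cD$-linear maps to~$\cK$ from the module~$\Omega$ of K\"ahler differentials of $K$ over $\R\langle x,h\rangle$,
where $\p_i\,\dd z=\dd z_{x_i}$~\cite{Jo}.
By (A3), the $\dd c^a_\mu$ are linearly independent over~$\cD$, and so they extend to a basis of $\cK\otimes_\cD\Omega$.
Hence \emph{the values $\delta c^a_\mu\in\cK$ can be prescribed arbitrarily}.
We specify them through the polynomial $(\delta f)(u)=\sum u^\mu\delta c_\mu$, in which $K$ acts on~$\cK$ from the left.

\begin{lemma}\label{LemChain}
Let $\Phi$ be differentially algebraic, and let $z$ be a tuple of formal series whose constant term lies in the domain of~$\Phi$.
Then $\delta\Phi(z)=\sum_j\Phi_j(z)\,\delta z^j$ for every variation~$\delta$, where the $\Phi_j$ are the first partial derivatives of~$\Phi$.
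\end{lemma}

\begin{proof}
For each partial derivative~$\Psi$ of~$\Phi$, including $\Phi$ itself, put $\omega_\Psi=\delta\Psi(z)-\sum_j\Psi_j(z)\delta z^j$.
The series $\Psi(z)$ generate a field of finite transcendence degree, so the left $K$-span of the~$\omega_\Psi$ is finite-dimensional.
Direct computation gives $\p_i\circ\omega_\Psi=\sum_jz^j_{x_i}\omega_{\Psi_j}$, so this span is a $\cD$-submodule of~$\cK$.
Every nonzero submodule of~$\cK$ is infinite-dimensional. Hence all $\omega_\Psi$ vanish.
\end{proof}

We filter $\cD$ by giving $\p^\alpha$ the weight~$[\alpha]$.
The \emph{symbol} $\sigma(A)$ of an operator, or of a matrix of operators, is its part of highest weight with $\p$ replaced by~$\xi$.
If $\Lambda$ is a square matrix with $\det\sigma(\Lambda)\ne0$, then $\sigma(A\Lambda)=\sigma(A)\sigma(\Lambda)\ne0$ for every nonzero row~$A$.
Such a matrix is therefore invertible over~$\cK$.
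This applies to the linearization of~$\cE$ at a formal solution~$y$,
\[
L=\p_t^s-H_*[y]-f_u(x,y),
\]
since $\det\sigma(L)=\chi[y]$ is monic in~$\xi_0$. By Lemma~\ref{LemChain},
\begin{equation}\label{EqDeltaY}
\delta y=L^{-1}(\delta f)(y).
\end{equation}
A \emph{period} of a polynomial $Q\in K[\xi]$ is a vector $\zeta\in K^{n+1}$ with $Q(\xi+\zeta)=Q(\xi)$.

\begin{lemma}\label{LemVariations}
Let $y$ be a formal solution.

{\rm(i)} The polynomial $\chi[y]$ has no nonzero periods.

{\rm(ii)} If $d\geqslant1$, then for every $G\in K^{m\times m}$ there is a variation
that sends the zero-order coefficient of~$L$ to~$G$ and the other coefficients to zero.
\end{lemma}

\begin{proof}
(i) All integer multiples of a period~$\zeta$ are periods, which implies $\sum_i\zeta_i\chi_{\xi_i}[y]=0$.
By (A2), some minor~$\Psi$ of order $n+1$ of the coefficient matrix of the~$\chi_{\xi_i}$ is not identically zero.
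It suffices to prove that $\Psi[y]\ne0$. Suppose that $\Psi[y]=0$.
The choice $\delta f=Le_a$ gives $\delta y=e_a$, and Lemma~\ref{LemChain} yields $\sum_\alpha\Psi_{u^a_\alpha}[y]\p^\alpha=0$.
So all $\Psi_{u^a_\alpha}$ vanish on~$y$. Differentiating $\Psi[y]=0$, we see that the $\Psi_{x_i}$ do too.
These functions are of closed form over $h$ and its derivatives, so the argument can be repeated.
Thus the Taylor series of~$\Psi$ at the jet of~$y$ is zero.
This is impossible for a nonzero analytic function on a connected domain.

(ii) Take $\delta f=-G(u-y)$. Then $\delta y=0$ by~\eqref{EqDeltaY}, and Lemma~\ref{LemChain} gives the claim.
\end{proof}

\section{Constraints for linearized systems}\label{SecLinear}

Modules are left $\cD$-modules, and dimensions and unmarked tensor products are taken over~$K$.
The $\p_i$ act on tensor products by the Leibniz rule.
An element of a module~$X$ is \emph{torsion} if a nonzero operator annihilates it, that is, if it vanishes in $\cK\otimes_\cD X$.

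We use the following standard facts~\cite[Appendix~D]{HTT}.
The \emph{characteristic variety} $\Ch M\subset K^{n+1}$ of a finitely generated module~$M$
is the support of the graded module of any good filtration of~$M$.
It is the union of the characteristic varieties of a submodule and of the corresponding quotient.
It is contained in~$\{0\}$ if and only if $\dim M<\infty$.
Its irreducible components are invariant under the weighted dilations and hence contain~$0$.
For a tuple~$v$ of elements of a module, let $\langle v\rangle$ be the submodule they generate, and put $\Ch v=\Ch\langle v\rangle$.
This is the zero set of the symbols of the operators that annihilate all components of~$v$.

Let $\Lambda$ be an $m\times m$ matrix over~$\cD$ with $\det\sigma(\Lambda)\ne0$, and let $\cD^m$ denote the module of rows.
The linear system $\Lambda v=0$ is encoded by the module $N(\Lambda)=\cD^m/\cD^m\Lambda$,
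whose characteristic variety is $\{\det\sigma(\Lambda)=0\}$.
The formal adjoint~$\dagger$ extends to~$\cK$, and on matrices it includes transposition.
To a row $P\in\cD^m$ we assign the column
\[
\phi_P=(P\Lambda^{-1})^\dagger\bmod\cD
\]
with entries in the module $U=\cK/\cD$.
It solves the adjoint system $\Lambda^\dagger\phi_P=0$, and $\phi_P=0$ if and only if $P\in\cD^m\Lambda$.
By a \emph{pole} of~$P$ we mean an irreducible hypersurface along which the rational row $\sigma(P)\sigma(\Lambda)^{-1}$ has a pole.

\begin{lemma}\label{LemCh}
{\rm(i)} Every nonzero class in $N(\Lambda)$ has a representative~$P$ with a pole.
If $W$ is a pole of~$P$, then $-W\subset\Ch\phi_P$.
In particular, $\dim\langle\phi_P\rangle=\infty$ whenever $\phi_P\ne0$.

{\rm(ii)} If all products $\phi^a\otimes v^b$ of components of tuples $\phi$ and~$v$ are torsion, then $\Ch\phi+\Ch v$ is not Zariski dense.

{\rm(iii)} Let $V$ be a characteristic variety and $W=\{Q=0\}$ with $Q$ irreducible.
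If $W-V$ is not Zariski dense, then all points of~$V$ are periods of~$Q$.
\end{lemma}

\begin{proof}
(i) Take a representative~$P$ of least weight.
If it had no poles, we would have $\sigma(P)=\sigma(B)\sigma(\Lambda)$ for some row~$B$, and $P-B\Lambda$ would have smaller weight.

Now let $W$ be a pole of any~$P$. Write $P\Lambda^{-1}=R^{-1}S$ with $R\in\cD$ and $S\in\cD^m$, so that $RP=S\Lambda$.
If $A\phi_P=0$ with $A\in\cD$, then $SA^\dagger=RB$ for some $B\in\cD^m$.
Taking symbols in both equalities gives $\sigma(P)\sigma(\Lambda)^{-1}\sigma(A^\dagger)=\sigma(B)$.
Hence $\sigma(A^\dagger)(\xi)=\sigma(A)(-\xi)$ vanishes on~$W$.

(ii) It suffices to consider single elements $\phi$ and~$v$.
Give $\cD\phi\otimes\cD v$ the tensor product filtration.
The associated graded module is the tensor product of the graded modules of $\cD\phi$ and~$\cD v$.
It is thus a quotient of $K[\xi,\xi']$ with support $\Ch\phi\times\Ch v$, and $\p_i$ acts on it as $\xi_i+\xi_i'$.
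If $A(\phi\otimes v)=0$, then $\sigma(A)(\xi+\xi')$ vanishes on this support.

(iii) Let $V'$ be a component of~$V$.
The closure of $W-V'$ is irreducible, is not the whole space, and contains~$W$ because $0\in V'$. Hence it equals~$W$.
For $\zeta\in V'$ the polynomial $Q(\xi-\zeta)$ is therefore a multiple of~$Q$. It has the same terms of top degree, so it equals~$Q$.
\end{proof}

The next lemma is the main tool.
Its meaning is that a constraint which survives a perturbation of a linear system by an arbitrary function
forces a linear differential equation for products of solutions of the system and of its adjoint.

\begin{lemma}\label{LemIdentity}
Let $\Lambda=\sum_\alpha\Lambda_\alpha\p^\alpha$ be as above, and let $v$ be a column over a module~$M$ with $\Lambda v=0$ and $Pv=0$.
Then for every variation~$\delta$
\begin{equation}\label{EqIdentity}
\sum_{a,b,\alpha}(\delta\Lambda^{ab}_\alpha)^\dagger\bigl(\phi_P^a\otimes\p^\alpha v^b\bigr)=0
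\quad\mbox{in}\quad\cK\otimes_\cD(U\otimes M).
\end{equation}
\end{lemma}

\begin{proof}
Write $RP=S\Lambda$ as before.
For $0\ne\beta\in\cD$ the map $z\mapsto(\delta z)\beta$ is again a variation,
and passing to it multiplies the left side of~\eqref{EqIdentity} by~$\beta^\dagger$.
We may therefore assume that $\delta$ maps all coefficients of $R$, $P$, $S$ and~$\Lambda$ into~$\cD$.
The elements of~$K$ with this property form a differential subfield.
For an operator $A=\sum A_\alpha\p^\alpha$ over this subfield and $v'\in M$, put
\[
A^\delta v'=\sum_\alpha\delta A_\alpha\otimes\p^\alpha v'\in Y:=\cD\otimes M,
\]
where $K$ acts on both factors from the left.
Then $(AB)^\delta v'=A^\delta(Bv')+A(B^\delta v')$.
Indeed, for $A\in K$ and for $A=\p_i$ these are the two defining rules of a variation, and the general case follows by induction.
Since $Pv=0$ and $\Lambda v=0$, the equality $RP=S\Lambda$ gives
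\begin{equation}\label{EqVaried}
R(P^\delta v)=S(\Lambda^\delta v)\quad\mbox{in}\quad Y.
\end{equation}

We now integrate by parts.
Define an additive map $\varepsilon\colon U\otimes Y\to U\otimes M$ by $\varepsilon(\psi\otimes B\otimes v')=B^\dagger(\psi\otimes v')$.
It is well defined since $(zB)^\dagger=B^\dagger z$ for $z\in K$.
It satisfies $\varepsilon\circ\p_i=0$ since $(\p_iB)^\dagger=-B^\dagger\p_i$.
Consequently $\varepsilon(\psi\otimes A\omega)=\varepsilon(A^\dagger\psi\otimes\omega)$ for all $A\in\cD$ and $\omega\in Y$.
Take $\psi=(R^\dagger)^{-1}\bmod\cD$, so that $R^\dagger\psi=0$ and $S^\dagger\psi=\phi_P$.
Applying $\varepsilon(\psi\otimes\cdot\,)$ to~\eqref{EqVaried}, we obtain~\eqref{EqIdentity}.
\end{proof}

\begin{proposition}\label{PropSimple}
Let $d\geqslant1$, and let $L$ be the linearization of~$\cE$ at a formal solution.
Then all proper quotients of $N(L)$ and of $N(L^\dagger)$ are finite-dimensional.
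Moreover, $\phi\otimes v$ is not torsion for any nonzero $\phi\in N(L)$ and $v\in N(L^\dagger)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be $L$ or~$L^\dagger$.
Both parts of Lemma~\ref{LemVariations} carry over to~$L^\dagger$, with $\chi[y](-\xi)$ in place of $\chi[y](\xi)$.
Consider $M=\cD^m/J$ with $J\supsetneq\cD^m\Lambda$. Let $v$ be the column of its standard generators and $V=\Ch M$.
Apply Lemma~\ref{LemIdentity} to the variations of Lemma~\ref{LemVariations}(ii), with $G$ running through the matrix units.
It shows that all $\phi_P^a\otimes v^b$ with $P\in J$ are torsion.

Call a component $W=\{Q=0\}$ of the hypersurface $\{\det\sigma(\Lambda)=0\}$ \emph{polar} if it is a pole of some $P\in J$.
By Lemma~\ref{LemCh}, all points of~$V$ are then periods of~$Q$, and at least one polar component~$W_0$ exists.
Suppose that a component~$W$ is not polar.
After localization at~$W$, the symbols of the elements of~$J$ generate the same module as the rows of~$\sigma(\Lambda)$.
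Hence $W\subset V$, and the translations by points of~$W$ preserve~$W_0$.
As $0\in W_0$, we get $W\subset W_0$, so $W=W_0$, a contradiction.
Thus all components are polar, and every point of~$V$ is a period of $\det\sigma(\Lambda)$.
By Lemma~\ref{LemVariations}(i), $V\subset\{0\}$, that is, $\dim M<\infty$.

For the second assertion put $Z=\Ch N(L)$.
The submodules $\cD\phi$ and~$\cD v$ have finite codimension, so $\Ch\phi=Z$ and $\Ch v=-Z$.
If $\phi\otimes v$ were torsion, Lemma~\ref{LemCh}(ii) and~(iii) would make all points of the hypersurface~$Z$ periods of~$\chi[y]$.
This is impossible.
\end{proof}

In what follows, subscripts of $y$ and~$L$ number solutions and the corresponding linearizations.

\begin{proposition}\label{PropDistinct}
Let $d\geqslant2$, and let $y_1\ne y_2$ be formal solutions.
Then every homomorphism from a submodule of $N(L_1^\dagger)$ to $N(L_2^\dagger)$ is zero.
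\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph of a nonzero homomorphism.
Put $\Lambda=\mathop{\rm diag}(L_1^\dagger,L_2^\dagger)$ and $M=N(\Lambda)/\Gamma$. Then $N(L_2^\dagger)$ embeds in~$M$.
Choose a row $P=(P_1,P_2)$ that represents an element of~$\Gamma$ with nonzero second component,
and let $\phi\ne0$ be the second half of~$\phi_P$.
By Lemma~\ref{LemCh}(i), $\langle\phi\rangle$ is an infinite-dimensional quotient of~$N(L_2)$.
By Proposition~\ref{PropSimple} it is $N(L_2)$ itself.

Now let $\delta$ be a variation that annihilates the coefficients of~$L_1$.
Lemma~\ref{LemIdentity}, with $2m$ in place of~$m$, and the flatness of~$\cK$ give
\begin{equation}\label{EqIdentity2}
\sum_{a,b,\alpha}\bigl(\delta(L_2^\dagger)^{ab}_\alpha\bigr)^\dagger(\phi^a\otimes\p^\alpha v^b)=0
\quad\mbox{in}\quad\cK\otimes_\cD X,\qquad X=N(L_2)\otimes N(L_2^\dagger).
\end{equation}
Here $\phi$ and $v$ are the standard generators of the two factors of~$X$.
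By~\eqref{EqDeltaY}, the condition on~$\delta$ holds whenever $\delta f$ vanishes to second order at $u=y_1$. Put $\theta=y_2-y_1$.

\emph{Case $m\geqslant2$.}
Choose linear forms $\lambda\ne0$ and~$\ell$ on~$K^m$ with $\lambda(\theta)=0$ and $\ell(\theta)=1$.
Take $\delta f=\lambda(u-y_1)\,\ell(u-y_1)\,e_1$.
Then $\delta y_2=0$, so only the zero-order coefficient of~$L_2$ varies, and its variation is $-e_1\lambda$.
Now~\eqref{EqIdentity2} says that $\lambda(\phi)\otimes v^1$ is torsion.
Both factors are nonzero, since all nonzero relations among the generators have weight at least~$r$.
This contradicts Proposition~\ref{PropSimple}.

\emph{Case $m=1$.}
Let $\delta'$ be a variation with $\delta'f=(u-y_2)^2$. Its kernel~$K_0$ is a differential subfield of~$K$.
By~\eqref{EqDeltaY} and Lemma~\ref{LemChain}, $K_0$ contains $y_2$, the coefficients of~$L_2$
and the values at~$y_2$ of all partial derivatives of~$H$.
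However, $\delta'y_1=L_1^{-1}\theta^2\ne0$, so $\theta\notin K_0$.
Let $\cD_0=K_0[\p_0,\dots,\p_n]$, and let $\cK_0\subset\cK$ be its skew field of fractions.

Take $\delta f=(u-y_1)^2\theta^{-2}L_2$. Then $\delta y_2=1$, and
\[
\gamma:=\delta\bigl(f_u(x,y_2)\bigr)=2\theta^{-1}L_2+f_{uu}(x,y_2).
\]
By Lemma~\ref{LemChain}, the variations~$\gamma_\alpha$ of the coefficients of $H_*[y_2]^\dagger$ lie in~$\cD_0$.
Equation~\eqref{EqIdentity2} becomes
\[
\gamma^\dagger(\phi\otimes v)=-\sum_\alpha\gamma_\alpha^\dagger(\phi\otimes\p^\alpha v).
\]
We have $X=\cD\otimes_{\cD_0}X_0$, where $X_0$ is defined like~$X$ but over~$K_0$.
Hence $\cK\otimes_\cD X$ is obtained from the $\cK_0$-space $\cK_0\otimes_{\cD_0}X_0$ by extension of scalars.
This space contains the right side of the last equation and the vector $\phi\otimes v$, which is nonzero by Proposition~\ref{PropSimple}.
Extending $\phi\otimes v$ to a basis and comparing coordinates, we find $\gamma^\dagger\in\cK_0$.
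So $A\gamma^\dagger\in\cD_0$ for some nonzero $A\in\cD_0$.
The symbol of this operator is $2\theta^{-1}\sigma(A)\sigma(L_2^\dagger)$, whence $\theta\in K_0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{PropSum}
Let $d\geqslant2$, and let $y_1,\dots,y_l$ be distinct formal solutions.
Suppose that rows $P_j\in\cD^m$ have degree less than~$s$ in~$\p_t$ and that $\sum_jP_jL_j^{-1}\in\cD^m$. Then all $P_j$ vanish.
\end{proposition}

\begin{proof}
A nonzero row of $\cD^mL_j$ has degree at least~$s$ in~$\p_t$.
It therefore suffices to show that all the columns $\phi_j=(P_jL_j^{-1})^\dagger\bmod\cD$ vanish.
Suppose not, and discard the zero ones.
By Lemma~\ref{LemCh}(i) and Proposition~\ref{PropSimple}, $\langle\phi_j\rangle\simeq N(L_j^\dagger)$.
Since $\sum_j\phi_j=0$, the sum of these submodules of~$U$ is not direct.
Take the least~$j$ for which $\langle\phi_j\rangle$ has a nonzero intersection with the sum of the preceding submodules.
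That sum is direct, and some projection of the intersection to a summand is nonzero.
This contradicts Proposition~\ref{PropDistinct}.
\end{proof}

\section{No-go theorem for symmetries of infinite type}\label{SecInfinite}

The derivatives outside~$\Pi$ can be eliminated by means of~$\cE$.
As in~\cite{KP}, we therefore consider symmetries in \emph{reduced form}, that is, with $\Delta\subset\Pi$.
Two cases are trivial.
For $\Delta=\Pi$ the constraint is the system~$\cE$ itself, and for $\Delta=\varnothing$ it is a single solution $u=y(x)$.

\begin{theorem}\label{ThInfinite}
Let the system~\eqref{EqSystem} satisfy {\rm(A1)--(A3)} with $d\geqslant1$, and let $\Delta\subsetneq\Pi$ be an infinite staircase.
Then the determining equations~\eqref{EqDet} have no smooth solution at any point.
Thus Theorem~\ref{ThFinite} describes all nontrivial generalized conditional symmetries of this system in reduced form.
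\end{theorem}

\begin{proof}
Suppose that a solution exists at a point $(x^0,u^0_\Delta)$.
For a germ~$\Psi$ of a smooth function of $x$ and finitely many elements of~$\Delta$, put
\[
T\Psi=\sum_\alpha(\hat D^\alpha\Psi)(x^0,u_\Delta^0)\,\frac{(x-x^0)^\alpha}{\alpha!}.
\]
Since the $\hat D_i$ commute, $T\hat D_i=\p_iT$. By the chain rule, $T$ commutes with substitution into smooth functions.
Hence $\hat E=0$ implies that $y^a=T\eta^{u^a}$ is a formal solution of~$\cE$. Let $L$ be the linearization at~$y$.

Let $M$ be the $K$-space with a basis of symbols $\dd p$, $p\in\Delta$. Put $\dd\Psi=\sum_pT(\Psi_p)\,\dd p$.
Define $\p_i$ on~$M$ by $\p_i\,\dd p=\dd\eta^{D_ip}$ and the Leibniz rule. Then
\[
\dd(\hat D_i\Psi)=\sum_pT(\hat D_i\Psi_p)\,\dd p+\sum_pT(\Psi_p)\,\dd\eta^{D_ip}=\p_i\,\dd\Psi.
\]
So the $\p_i$ commute on~$M$, and $M$ is a $\cD$-module.
The elements $v^a=\dd\eta^{u^a}$ satisfy $Lv=\dd\hat E=0$.
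By~\eqref{EqInduction}, $\p^\alpha v^a=\dd u^a_\alpha$ for $u^a_\alpha\in\Delta$.
Thus $M$ is an infinite-dimensional quotient of~$N(L)$.

The derivatives of the generators indexed by~$\Pi$ are linearly independent in~$N(L)$.
They are dependent in~$M$, because those indexed by the proper subset~$\Delta$ already span~$M$.
The quotient is therefore proper, contrary to Proposition~\ref{PropSimple}.
\end{proof}

For example, let $\cE$ be a single evolution equation with $n\geqslant2$ satisfying these assumptions.
Then it admits no generalized conditional symmetry operator $(q-\check\eta)\p_u$
in which $q$ is a spatial derivative of positive order and $\check\eta$ depends on~$x$ and lower-ranked spatial derivatives.
Indeed, infinitely many spatial derivatives are not derivatives of~$q$.

\begin{corollary}\label{CorRange}
Let $d\geqslant1$, and suppose that $\cE$ has a noncharacteristic hyperplane, in the usual sense, at some point.
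(This is automatic for $m=1$.)
Then the determining equations for a staircase $\Delta\subsetneq\Pi$ are solvable if and only if $\Delta$ is finite.
\end{corollary}

\begin{proof}
By Theorem~\ref{ThInfinite}, only finite~$\Delta$ remain to be considered.
Prescribe the values at~$x^0$ of the derivatives from~$\Pi$ near the given point, taking $u_\Delta=\varkappa$ and keeping the other values fixed.
The system determines the remaining derivatives recursively, so we get a formal solution whose coefficients are analytic in~$\varkappa$.
Truncate its Cauchy data on the hyperplane at a sufficiently high order.
The Cauchy--Kovalevskaya theorem with parameters gives an analytic family~$F$ of solutions with $F_\Delta(x^0,\varkappa)=\varkappa$.
Now apply Theorem~\ref{ThFinite}.
\end{proof}

Thus the equivalence of Theorem~\ref{ThFinite} fails for every proper infinite staircase:
the initial system is solvable while the determining equations are not.

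\begin{remark*}
Theorem~\ref{ThInfinite} is false for $d=0$.
If $y$ solves $u_t=u_{x_1x_1}+u_{x_2x_2}+c_0$, then $u_{x_2}=y_{x_2}$ is a symmetry of infinite type.
Assumption (A2) cannot be omitted either.
For $n=2$, the equation $u_t=u_{x_1}+f$ is an ordinary differential equation along its characteristics,
with general solution $u=F(x,\psi(t+x_1,x_2))$ for an arbitrary function~$\psi$.
The condition $\psi_{x_2}=0$ defines a symmetry of infinite type.
\end{remark*}

\section{No-go theorem for symmetries in closed form}\label{SecClosed}

The constraint in the next theorem need not be compatible with~$\cE$.
We call a function \emph{flat} at a point if its Taylor series there is zero.

\begin{theorem}\label{ThClosed}
Let the system~\eqref{EqSystem} satisfy {\rm(A1)--(A3)} with $d\geqslant2$,
and let $y_1,\dots,y_l$ be distinct formal solutions at a point.

{\rm(i)} The derivatives $\p^\alpha y_j^a$, $\alpha_0<s$, of all these solutions are algebraically independent
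over the differential field $\R\langle x,h,c\rangle$ generated by $x$, $h$ and the~$c_\mu^a$.

{\rm(ii)} Let $\Psi(x,u_\Pi)$ be of closed form over a tuple that consists of arbitrary smooth functions $g^1,\dots,g^k$
and finitely many derivatives (of order zero or higher) of $h$ and the~$c^a_\mu$.
If, for every~$j$, $\Psi[y_j]=0$ and $\Psi$ is not flat at the jet of~$y_j$, then $l\leqslant k$.
\end{theorem}

\begin{proof}
For each~$a$ choose a variation~$\delta_a$ with $\delta_af=e_a$.
It maps $\R\langle x,h,c\rangle$ into~$\cD$, and $\delta_ay_j=L_j^{-1}e_a$.

(i) Take a nonzero polynomial relation of least total degree.
By minimality, its first partial derivatives do not all vanish on the solutions.
So its Fr\'echet derivatives~$P_j$ with respect to the~$y_j$ are not all zero. They have degree less than~$s$ in~$\p_t$.
Applying the $\delta_a$ to the relation gives $\sum_jP_jL_j^{-1}\in\cD^m$, contrary to Proposition~\ref{PropSum}.

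(ii) Expand the Taylor series of~$\Psi$ at the jet of~$y_j$ in powers of the differences $u^a_\alpha-\p^\alpha y^a_j$.
As the series is nonzero, some partial derivative of~$\Psi$ with respect to the~$u^a_\alpha$ does not vanish on~$y_j$.
Choose one of least order and omit one differentiation.
This gives a partial derivative~$\Psi^j$ of~$\Psi$, possibly $\Psi$ itself, with
\[
\Psi^j[y_j]=0,\qquad P_j:=\Psi^j_*[y_j]\ne0.
\]
It is of closed form over the same tuple. By Lemma~\ref{LemChain},
\[
P_jL_j^{-1}e_a+\sum_{\nu=1}^kz_{j\nu}\,\delta_ag^\nu\in\cD,
\]
where $z_{j\nu}\in K$ is the value at~$y_j$ of the derivative of~$\Psi^j$ with respect to its argument~$g^\nu$.
If $l>k$, there are $\lambda_j\in K$, not all zero, with $\sum_j\lambda_jz_{j\nu}=0$ for all~$\nu$.
Then $\sum_j(\lambda_jP_j)L_j^{-1}\in\cD^m$, again contrary to Proposition~\ref{PropSum}.
\end{proof}

\begin{corollary}\label{CorClosed}
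Under the assumptions of Theorem~\ref{ThClosed}, let \eqref{EqConstraint} be a generalized conditional symmetry
with $\varnothing\ne\Delta\subsetneq\Pi$.
Then none of the functions $\eta^q$, $q\in\Delta'\cap\Pi$, is of closed form over any finite tuple of smooth functions of~$x$.
\end{corollary}

\begin{proof}
By Theorem~\ref{ThInfinite}, $\Delta$ is finite.
By Theorem~\ref{ThFinite}, the constraint is satisfied by a $\Delta$-regular family of solutions.
Since $\Delta\ne\varnothing$, this family has infinitely many distinct Taylor series at a point.
The function $\Psi=q-\eta^q$ is nowhere flat, so Theorem~\ref{ThClosed}(ii) shows that it is not of closed form.
\end{proof}

The set $\Delta'\cap\Pi$ is nonempty here, since it contains each derivative of least order in $\Pi\setminus\Delta$.
In the setting of~\cite{KP} it is $\{u_\rho\}$.
Thus any $(1+1)$-dimensional evolution equation of order at least two that satisfies (A1)
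loses all its closed-form symmetries $(u_\rho-\check\eta)\p_u$, $\rho\geqslant1$, when a generic quadratic source is added.

\begin{remark*}
The bound $l\leqslant k$ is attained by $\Psi=\prod_\nu(u^1-g^\nu)$, where the $g^\nu$ are the first components of $k$ solutions.
The condition $d\geqslant2$ is also sharp.
For $n=1$ and $c_2=0$, equation~\eqref{EqModel} has families of solutions that are affine in one parameter,
and these give symmetries $u_{x_1}=g^1u+g^2$.
Finally, (A2) cannot be omitted.
For $n=1$ and $d=2$, the equation $u_t=u_{x_1}+f$ is a Riccati equation along its characteristics.
It has families that are fractional linear in one parameter, and these give symmetries $u_{x_1}=g^1u^2+g^2u+g^3$.
\end{remark*}

For particular equations a source of lower degree may suffice.

\begin{example}
Writing $x$ for~$x_1$, consider the forced porous medium equation
\begin{equation}\label{EqPorous}
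u_t=(uu_x)_x+\sum_{j=1}^\infty\frac{x^j}{j^{\,t}},\qquad|x|<1.
\end{equation}
By a theorem of Ostrowski~\cite{Os}, the sum of the series satisfies no algebraic partial differential equation.
Hence (A1)--(A3) hold with $d=0$.
Distinct solutions~$y_j$ have the distinct irreducible characteristic varieties $Z_j=\{\xi_0=y_j\xi_1^2\}$.
This separates the solutions, much as in~\cite{Ko}.
In the notation of Proposition~\ref{PropSum}, if $\phi_j\ne0$, then Lemma~\ref{LemCh}(i) and the relation $\sum_i\phi_i=0$ give
\[
-Z_j\subset\Ch\phi_j\subset\bigcup_{i\ne j}(-Z_i),
\]
which is false. So the conclusion of Proposition~\ref{PropSum} holds for~\eqref{EqPorous}.
The proof of Theorem~\ref{ThClosed} uses only this conclusion and variations of the free term.
All staircases $\Delta\subsetneq\Pi$ are finite here, so Corollary~\ref{CorClosed} holds as well.
Therefore \eqref{EqPorous} has no generalized conditional symmetry of positive order in closed form.
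\end{example}

\section{Conclusion}

The results can be summarized as follows.
\begin{enumerate}\itemsep=0ex
\item
For every system and every finite staircase, the determining equations for generalized conditional symmetries are equivalent to the system itself.
\item
This is the whole range of the equivalence.
For a nondegenerate system with a generic source of degree at least one,
the determining equations of every proper infinite staircase have no solutions.
\item
If the degree is at least two, the nontrivial symmetries that do exist cannot be written in closed form.
A constraint of prescribed closed form yields no more solutions than it has unknown coefficient functions.
\end{enumerate}
The last two statements need a condition on the source, as equations with Lie symmetries show.
Our method does not decide individual equations whose coefficients are themselves of closed form, for instance polynomial in the independent variables.
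We have also not classified the degenerate systems, or the systems with sources of lower degree, for which the conclusions remain true.

\end{document}
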